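\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Rq}[theo]{Remark}

\newcommand{\un}{\mathbf{1}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[Quasi-stationary distributions by invasion percolation]{Simulating Quasi-Stationary Distributions by Invasion Percolation: an Optimal Rate for All Absorbed Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce an algorithm for simulating quasi-stationary distributions. Like the method of Aldous, Flannery and Palacios, it restarts the absorbed chain from a position visited earlier, but it chooses that position by invasion percolation. For every absorbed Markov chain, on any measurable space, $n$ steps solve the quasi-stationarity equation with an error $O((\log n/n)^{1/3})$, where the constant is absolute. We prove that no simulation algorithm can improve the exponent $1/3$. In the worst case, the error of the Aldous--Flannery--Palacios and Fleming--Viot algorithms is at least of order $1/\log n$. When the conditioned chain converges uniformly, the new algorithm approaches the quasi-stationary distribution itself at rate $\sqrt{\log n/n}$, without tuning and with constants that do not involve the size of the space.
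\end{abstract}

\maketitle

{\footnotesize \textbf{AMS 2020 Mathematics Subject Classification:} 65C05, 65C40, 60J05; secondary 60J80, 60K35, 68Q17.}

{\footnotesize \textbf{Keywords:} Quasi-stationary distributions - invasion percolation - reinforced processes - Fleming--Viot system - complexity of simulation.}

\tableofcontents

\section{Introduction}

Consider a Markov chain $(Y_k)_{k\ge0}$ on $E\cup\{\partial\}$, where $E$ is a measurable space and $\partial$ is absorbing. We write $P$ for its kernel restricted to $E$, and extend all functions by $f(\partial)=0$. A probability measure $\nu$ on $E$ is a \emph{quasi-stationary distribution} (QSD) if
\begin{equation}\label{eq:qsd}
\nu P=\lambda\nu\quad\text{for some }\lambda\in(0,1].
\end{equation}
Started from $\nu$ and conditioned to survive, the chain keeps the law $\nu$. If $E$ is finite and $P$ is irreducible, there is exactly one QSD \cite{DS65}. See \cite{CMM13} for the general theory and its applications.

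On large spaces, \eqref{eq:qsd} is solved by simulation, mostly in one of two ways. Aldous, Flannery and Palacios \cite{AFP88} restart the chain, after each absorption, from its own occupation measure. Bena\"im and Cloez \cite{BC15} studied this scheme as a stochastic approximation. With uniform weights on a finite space they obtained the rate $n^{-\theta}$ for every $\theta<\min(R,1/2)$, where $R$ depends on the spectrum of $P$ and can be arbitrarily small. Blanchet, Glynn and Zheng \cite{BGZ16} proved a central limit theorem and proposed averaging to speed the scheme up. Convergence is now known for compact spaces \cite{BCP18}, for diffusions \cite{BCV21} and under Lyapunov conditions \cite{MV20}; for reducible chains see \cite{BBG26}. The second method is the Fleming--Viot system, in which an absorbed particle jumps onto another one \cite{BHM00,MM00}. For its long-time behavior, see \cite{CT16,Tou23,CCJS26}.

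The long-time rates that we know for these methods rest on a stability property of the conditioned chain, such as a spectral gap or a Doeblin condition. Bounds that need no such property \cite{Vil14} deteriorate exponentially with the time horizon. In a large model, stability can seldom be checked. It is therefore natural to ask what simulation can guarantee for an \emph{arbitrary} chain, and at what cost. A related question, left aside in \cite{BC15}, is how the two methods compare in complexity.

The distance to a QSD cannot be bounded uniformly in $P$, because a transition too rare to be observed may change the QSD completely. We use instead the usual criterion of numerical linear algebra, the \emph{residual}
\begin{equation}\label{eq:res}
r(\mu,s)=\|\mu P-s\mu\|
\end{equation}
of a probability measure $\mu$ and a number $s\in[0,1]$, in total variation norm. Approximate stationary points play the same role in non-convex optimization and sampling \cite{ACD23,BCE22}. Without absorption, the Ces\`aro mean of $n$ successive laws has residual at most $2/n$, whatever the chain. With absorption this argument fails, since the eigenvalue is unknown and a mixture of solutions with different eigenvalues is not a solution.

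We determine the best possible worst-case residual after $n$ steps, up to logarithmic factors. It is $n^{-1/3}$, and it is attained by the following algorithm. Fix a starting point $o\in E$ and set
\[
\eps_n=\Big(\frac{\log n}{n}\Big)^{1/3},\qquad K=\lceil n\eps_n^2\rceil .
\]
We keep a list of entries, each made of a state and a real \emph{key}. Initially the list holds $K$ copies of $o$, with independent keys uniform on $(0,1)$. At step $t=1,\dots,n$:
\begin{enumerate}[1.]
\item Take the entry with the smallest key. Call its state $X_t$ and its key $B_t$, then add $1$ to its key.
\item Simulate one transition from $X_t$, with result $X_t'$, and draw $U_t$ uniformly on $(0,1)$. If $X'_t\ne\partial$, add $X_t'$ to the list with key $U_t$.
\end{enumerate}
New entries have keys below $1$ and used entries have keys above $1$. So, once the initial entries have been used, the algorithm follows a trajectory until it is absorbed, and then restarts from the past position with the smallest key. The method of \cite{AFP88} would restart from a uniformly chosen past position.

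The output is an occupation measure over a window of time. Let $B_{n+1}$ be the smallest key after step $n$, and let $W_t=\max(B_{t+1},\dots,B_{n+1})$. For $a<b$ in the grid $\G=\{0,\frac1n,\frac2n,\dots,3\}$, define a \emph{window} and its \emph{score} by
\begin{equation}\label{eq:window}
I(a,b)=\{1\le t\le n:\ a\le W_t<b\},\qquad
e(a,b)=b-a+\sqrt{\frac{\log n}{|I(a,b)|}}+\frac{K}{|I(a,b)|}.
\end{equation}
Among the non-empty windows, take one of minimal score $e_n=e(a,b)$, and return
\begin{equation}\label{eq:output}
x_n=\frac1{|I(a,b)|}\sum_{t\in I(a,b)}\delta_{X_t},\qquad \lambda_n=\frac1{\max(a,1)} .
\end{equation}
If all windows are empty, return $x_n=\delta_o$, $\lambda_n=1$ and $e_n=\infty$.

To see where this comes from, give each entry infinitely many children, with labels $U,U+1,U+2,\dots$, where $U$ is its initial key. The children with label below $a$ form a branching process with mean kernel $aP$, which in the finite case is critical at $a=1/\lambda$. The algorithm is invasion percolation \cite{WW83} on this tree. The windows are unions of consecutive ponds, and ponds are well understood on regular trees \cite{AGHS08}. Invasion has been used before to locate critical points \cite{MCL95}, and branching processes already underlie the proof in \cite{AFP88}. Our starting observation is that a completely explored pond nearly satisfies \eqref{eq:qsd}, whatever the kernel.

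\medskip
\textbf{Outline:} Section \ref{sect:results} states the results. Section \ref{sect:proof} proves them: we bound the keys in \ref{sect:keys}, relate the windows to $P$ in \ref{sect:windows}, build a hard chain in \ref{sect:hard} and conclude in \ref{sect:end}. Section \ref{sect:comp} gives lower bounds for the two classical algorithms.

\subsection{Main results}\label{sect:results}

We write $\|f\|$ for the supremum norm of a function, $\|\mu\|=|\mu|(E)$ for a signed measure, and $\|\cdot\|$ also for the corresponding norm of kernels. Unless otherwise stated, $c$, $C$ and $n_0$ are positive absolute constants. Throughout, we assume that
\begin{equation}\label{eq:H}
P\un\ge1/2 .
\end{equation}
This is no restriction. One can replace $P$ by $(I+P)/2$ and $s$ by $(1+s)/2$, which keeps the QSDs and halves every residual.

\begin{theo}[A guarantee for every absorbed chain]\label{th:main}
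For every $E$, $P$, $o$ and $n\ge n_0$, the following statements hold.
\begin{enumerate}[i)]
\item Let $f:E\times[0,1]\to[-1,1]$ be measurable, and write $f_s=f(\cdot,s)$. With probability at least $1-n^{-2}$,
\[
\big|x_n(Pf_{\lambda_n})-\lambda_n\,x_n(f_{\lambda_n})\big|\le Ce_n\qquad\text{and}\qquad e_n\le C\eps_n .
\]
\item Let $\varphi:E\to[0,1]$ be measurable, with $\varphi(o)>0$ and $P\varphi\ge\sigma\varphi$ for some $\sigma>0$. With probability at least $1-n^{-2}$,
\[
\lambda_n\ge\sigma-C\eps_n/\varphi(o).
\]
\end{enumerate}
\end{theo}

The score $e_n$ is thus an error bound that the algorithm computes itself. Statement ii) excludes spurious solutions: $\lambda_n$ is at least, up to a small error, the survival rate of any region that is not too hard to reach from $o$.

To compare algorithms, we call \emph{$n$-step sampler} any randomized procedure that simulates at most $n$ transitions of the chain, each from $o$ or from a state produced earlier, and returns one of these states $Z\in E$ together with a number $\Lambda\in[0,1]$. It has no other access to $P$. Its error is
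\begin{equation}\label{eq:error}
\cR=\sup_f\ \E\big[Pf_\Lambda(Z)-\Lambda f_\Lambda(Z)\big],
\end{equation}
with $f$ as in Theorem \ref{th:main}. If $E$ is finite or $\Lambda$ is discrete, then $\cR=\E[r(\mu_\Lambda,\Lambda)]$, where $\mu_s$ is the law of $Z$ given $\Lambda=s$.

\begin{coro}[Total variation bound]\label{cor:tv}
Draw $Z$ from $x_n$ and set $\Lambda=\lambda_n$. Then $\cR\le C\eps_n$ for every $E$, $P$, $o$ and $n\ge n_0$.
\end{coro}

No other method does better, except possibly by a power of $\log n$.

\begin{theo}[The exponent $1/3$ is optimal]\label{th:lower}
For every $n\ge n_0$ and every $n$-step sampler, there is an irreducible kernel $P$ on a finite space, satisfying \eqref{eq:H}, for which
\[
\cR\ge c\,n^{-1/3}(\log n)^{-5/3}.
\]
\end{theo}

When the problem is well conditioned, the algorithm finds the QSD itself, and it reaches the Monte Carlo rate up to a logarithm. It does not need to know that the problem is well conditioned.

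\begin{theo}[Convergence to the quasi-stationary distribution]\label{th:reg}
Let $\nu$ be a QSD with eigenvalue $\lambda$, and let $h\ge0$ satisfy $Ph=\lambda h$ and $\nu(h)=1$. Suppose that, for some $\Gamma\ge2$,
\begin{equation}\label{eq:G}
\|h\|\le\Gamma,\qquad h(o)\ge1/\Gamma,\qquad\sum_{k\ge0}\|\lambda^{-k}P^k-h\otimes\nu\|\le\Gamma .
\end{equation}
There is a constant $C_\Gamma$, polynomial in $\Gamma$ and depending on nothing else, such that for $n\ge C_\Gamma$ and every measurable $f$ with $\|f\|\le1$, with probability at least $1-n^{-2}$,
\[
|x_n(f)-\nu(f)|+|\lambda_n-\lambda|\le C_\Gamma\sqrt{\frac{\log n}{n}} .
\]
\end{theo}

Condition \eqref{eq:G} holds for some $\Gamma$ when the conditioned chain converges exponentially fast, uniformly in the initial law \cite{CV16,CV17}. On finite spaces we obtain a polynomial rate even without irreducibility.

\begin{coro}[Finite spaces]\label{cor:finite}
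Suppose that $E$ has $d$ points, all accessible from $o$, and that $P\ge I/2$. Let $\lambda$ be the spectral radius of $P$, and let $\mathcal Q$ be the set of QSDs with eigenvalue $\lambda$. There is a constant $C_P$ such that, for $n\ge 2$, with probability at least $1-C_Pn^{-2}$,
\[
\operatorname{dist}(x_n,\mathcal Q)\le C_P\,\eps_n^{1/d}.
\]
If $P$ is irreducible, the bound improves to $\|x_n-\nu\|\le C_P\sqrt{\log n/n}$.
\end{coro}

\begin{Rq}[What a small residual gives]
Let $\rho=\mu P-s\mu$ with $s<1$, and let $T$ be the absorption time. We have
\[
\mu P^{k}-s^{k}\mu=\sum_{j<k}s^{k-1-j}\rho P^j .
\]
Multiply by the absorption probability $1-P\un$ and sum over $k$. This shows that, when $Y_0\sim\mu$, the law of $(T-1,Y_{T-1})$ is within $r(\mu,s)/(1-s)$ of the product measure $s^{k}(1-P\un(y))\mu(dy)$. So the exit time is nearly geometric and nearly independent of the exit point. This is the property of QSDs on which parallel replica methods rely \cite{LLLP12}.
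\end{Rq}

\section{Study of the invasion and proofs of the main results}\label{sect:proof}

Let $\mathcal F_t$ be generated by the initial keys and by $(X'_i,U_i)_{i\le t}$. Then $X_{t+1}$ and $B_{t+1}$ are $\mathcal F_t$-measurable. For $a\in[0,3]$ we set
\[
N_t(a)=\#\{k\ge0:\ U_t+k<a\}.
\]
This variable lies in $\{0,1,2,3\}$, has mean $a$, and is independent of $\mathcal F_{t-1}$ and $X'_t$.

\subsection{Analysis of the keys}\label{sect:keys}

The invasion never has to climb much above a level at which the branching process is supercritical.

\begin{lem}[Upper bound on the keys]\label{lem:keys}
Let $\varphi$ and $\sigma$ be as in Theorem \ref{th:main}. Let $\delta\in(0,1]$ be such that $b=(1+\delta)/\sigma\le3$. Then
\[
\p\Big(\max_{t\le n+1}B_t\ge b\Big)\le \exp\big(-\delta K\varphi(o)/3\big).
\]
In particular, all the $B_t$ are below $3$ with probability at least $1-e^{-K/6}$.
\end{lem}

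\begin{proof}
Note that $\sigma\le1$. To an entry with state $y$ and current key $u$, give the weight $\varphi(y)\,\#\{k\ge0:u+k<b\}$. Let $Q_t$ be the total weight after step $t$. If $B_t\ge b$, then $Q_{t-1}=0$. If $B_t<b$, then
\[
Q_t=Q_{t-1}-\varphi(X_t)+N_t(b)\varphi(X_t').
\]
Put $\theta=\delta/3$. For $z\in[0,3]$ we have $e^{-\theta z}\le1-\theta(1-\delta/2)z$. Moreover $b(1-\delta/2)\ge1/\sigma$. Hence
\[
\E\big[e^{-\theta N_t(b)\varphi(X'_t)}\mid\mathcal F_{t-1}\big]\le1-\frac{\theta}{\sigma}P\varphi(X_t)\le e^{-\theta\varphi(X_t)} .
\]
So $e^{-\theta Q_t}$, stopped at the first $t$ with $B_{t+1}\ge b$, is a supermartingale. It equals $1$ at that time. The same inequality applied to the $K$ initial entries gives $\E[e^{-\theta Q_0}]\le e^{-\theta K\varphi(o)}$, and optional stopping proves the bound. For the last claim, use \eqref{eq:H} and take $\varphi=\un$ and $\sigma=\delta=1/2$.
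\end{proof}

\subsection{Links between the windows and $P$}\label{sect:windows}

Let $x^{a,b}$ be the empirical measure of $(X_t)_{t\in I(a,b)}$. The next lemma is the heart of the method.

\begin{lem}[Balance equation]\label{lem:balance}
Let $(f_a)_{a\in\G}$ be measurable functions with $\|f_a\|\le1$, and let $n\ge 8$. With probability at least $1-n^{-3}$, every non-empty window satisfies
\[
\big|x^{a,b}(f_a)-a\,x^{a,b}(Pf_a)\big|\le60\,e(a,b).
\]
\end{lem}

\begin{proof}
The sequence $(W_t)$ is non-increasing, so $I=I(a,b)$ is an interval $\{u,\dots,v-1\}$. By definition of $W$,
\begin{equation}\label{eq:three}
B_v\ge a,\qquad B_t<b\ \text{ for all }t>u,\qquad B_u\ge b\ \text{ if }u>1 .
\end{equation}

We first show that at most $3K$ steps of $I$ use an entry created before step $u$. If $u>1$, all these entries have a key at least $b$ at step $u$. Keys never decrease, so none of these entries is used after step $u$. If $u=1$, they are the $K$ initial entries. These are used only with keys below $3$, hence at most three times each.

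Now let $t\in I$ with $X'_t\ne\partial$, and let $M_t$ be the number of times that the entry created at step $t$ is used before step $v$. Its successive keys are $U_t,U_t+1,\dots$. It is used only with keys below $b$, and at step $v$ its key is at least $B_v\ge a$. Therefore
\[
N_t(a)\le M_t\le N_t(b).
\]
Grouping the steps of $I$ according to the entry they use, we get
\begin{equation}\label{eq:count}
\Big|\sum_{t\in I}f_a(X_t)-\sum_{t\in I}N_t(a)f_a(X'_t)\Big|\le3K+\sum_{t\in I}\big(N_t(b)-N_t(a)\big).
\end{equation}

For fixed $a<b$, the sequences
\[
N_t(a)f_a(X'_t)-aPf_a(X_t)\qquad\text{and}\qquad N_t(b)-N_t(a)-(b-a)
\]
are martingale increments bounded by $6$. By the Azuma--Hoeffding inequality, the sum of either one over a fixed interval of length $\ell$ exceeds $26\sqrt{\ell\log n}$ in absolute value with probability at most $2n^{-9}$. There are at most $32n^4$ such sums, over all intervals and all $a,b\in\G$. With probability at least $1-n^{-3}$ none of them exceeds this bound, and in particular those over the random interval $I$ do not. Insert the two bounds in \eqref{eq:count} and divide by $|I|$.
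\end{proof}

\subsection{A chain on which every sampler is slow}\label{sect:hard}

Let $\eps>0$ be small, and put $H=\lfloor1/(800\eps)\rfloor$. We define a kernel on the set of \emph{heights} $\{0,\dots,H\}$. From height $j$, the chain survives with probability
\[
p_j=\tfrac12+200\eps j\in[\tfrac12,\tfrac34].
\]
If it survives, it goes to $\min(H,\max(0,j+\xi))$. Here $\xi$ is independent of everything else, and equals $+1$ with probability $\eps$, $-1$ with probability $16\eps$, and $0$ otherwise. We show that good solutions exist only at the top, and that climbing there is slow if heights cannot be seen.

\begin{lem}[No solution below the top]\label{lem:top}
For this kernel, $r(\mu,s)\ge\frac\eps4(1-2\mu(H))$ for all $\mu$ and $s$.
\end{lem}

\begin{proof}
We may assume that $r(\mu,s)\le\eps$ and $\mu(H)\le1/2$. Since $\|P-\operatorname{diag}(p)\|\le34\eps$, we have $\sum_j\mu(j)|p_j-s|\le35\eps$. At most one height $i$ satisfies $|p_i-s|<100\eps$, and the other heights carry mass at most $0.35$. So such an $i$ exists, $\mu(i)\ge0.65$, and $i<H$. For $j>i$ we have $p_j-s\ge100\eps$. The mass that $\mu P-s\mu$ gives to $\{j>i\}$ is therefore
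\[
\sum_{j>i}(p_j-s)\mu(j)+\eps p_i\mu(i)-16\eps p_{i+1}\mu(i+1)\ \ge\ \eps p_i\mu(i)\ \ge\ \eps/4 .\qedhere
\]
\end{proof}

Call a sampler \emph{blind} if, after each simulated transition, it learns only whether the chain survived. It may still continue from any state produced so far.

\begin{lem}[Climbing is slow]\label{lem:climb}
Let $\eps=c_0(n\log^5n)^{-1/3}$, with $c_0$ a small absolute constant, and let $n\ge n_0$. A blind $n$-step sampler started at height $0$ produces a state of height $H$ with probability at most $1/n$.
\end{lem}

\begin{proof}
Let $\xi_t$ be the increment attached to the $t$-th transition, and call $t$ a \emph{move} if $\xi_t\neq0$. We condition on the private randomness of the sampler and on the set of moves. The signs of the moves are then independent, and $-1$ is $16$ times more likely than $+1$. Put
\[
k=\lceil5\log_2n\rceil,\qquad m=\Big\lfloor\frac{c_1}{\eps^2k^3\log n}\Big\rfloor,
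\]
where $c_1$ is a small constant, and cut the $n$ transitions into consecutive blocks of length at most $m$. Fix a block and condition on everything that happened before it. Let $J$ be the largest height produced so far. We claim that height $J+k$ is reached during the block with probability at most $n^{-2}$.

Suppose that it is reached, and follow the ancestry of a state of height $J+k$ back to its most recent ancestor of height at most $J$. The transitions in between belong to the block, the floor at $0$ does not act on them, and their increments add up to at least $k$. Cut the moves among them into consecutive groups of $k$. Fewer than $k$ moves are left over, so some full group has a positive sum.

For a move $t$ of the block, let $S_t$ consist of $t$ and the $k-1$ moves that precede it on its ancestral line, provided that they exist and lie in the block. Let $A_t$ be the event that $S_t$ is defined and at least half of its signs are $+1$. We have shown that some $A_t$ occurs.

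Let $\omega$ be the vector of survival indicators in the block, $\zeta$ the vector of signs in the block, $w(\zeta)$ the probability of $\zeta$, and $L(\omega\mid\zeta)$ the conditional probability of $\omega$. Since the sampler is blind, the genealogy and the sets $S_t$ are functions of $\omega$ alone. For a set $S$ of $k$ moves, let $\zeta^S$ be obtained from $\zeta$ by turning the signs in $S$ to $-1$. For a given $\omega$, this changes every height by at most $2k$, and so every survival probability by at most $400k\eps$.

Given $\zeta$ and a deterministic $S$, the variable $\log\big(L(\omega\mid\zeta)/L(\omega\mid\zeta^S)\big)$ is thus a sum of at most $m$ adapted terms. Each is bounded by $Ck\eps$, and its conditional mean, a relative entropy between two Bernoulli laws, lies in $[0,C(k\eps)^2]$. We have $m(k\eps)^2\le c_1/(k\log n)$. If $c_1$ is small enough, the Azuma--Hoeffding inequality shows that the sum exceeds $1$ with probability at most $n^{-2k}$. There are at most $n^k$ sets $S$, so the event
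\[
\mathcal G=\big\{L(\omega\mid\zeta)\le3L(\omega\mid\zeta^S)\text{ for all }S\big\}
\]
has probability at least $1-n^{-k}$.

On $A_t$ we have $w(\zeta)\le16^{-k/2}w(\zeta^{S_t})$. For a given $\omega$, the map $\zeta\mapsto\zeta^{S_t}$ is at most $2^k$-to-one. Therefore
\[
\p(A_t\cap\mathcal G)\le3\cdot4^{-k}\sum_{(\omega,\zeta)\in A_t}w(\zeta^{S_t})L(\omega\mid\zeta^{S_t})
\le3\cdot2^{-k}\sum_{\omega,\zeta'}w(\zeta')L(\omega\mid\zeta')\le3n^{-5}.
\]
Summing over $t$ proves the claim.

With probability at least $1-1/n$, all heights thus stay below $k\lceil n/m\rceil\le Cn\eps^2\log^5n+k$. This is less than $H$ when $c_0$ is small and $n$ is large.
\end{proof}

\subsection{Proof of the main results}\label{sect:end}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:keys}, we may assume that all the $B_t$ are below $3$. Cut $[0,3)$ into at most $7/\eps_n$ intervals of length at most $\eps_n$, with endpoints in $\G$. The corresponding windows partition $\{1,\dots,n\}$, so one of them has at least $n\eps_n/7$ elements. Since $\log n=n\eps_n^3$ and $K\le2n\eps_n^2$, its score is at most $(1+\sqrt7+14)\eps_n$. Hence $e_n\le18\eps_n$.

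Apply Lemma \ref{lem:balance} to the family $a\mapsto f(\cdot,1/\max(a,1))$ and to the constant function $\un$. Let $I(a,b)$ be the selected window. If $a\ge1$, dividing the first balance equation by $a$ gives i). If $a<1$, then $\lambda_n=1$. The balance equation for $\un$ gives $1-a\le60e_n$, and i) follows with $C=120$.

For ii), set $\delta=9\eps_n/\varphi(o)$. If $\delta>1/2$, the bound is trivial with $C=18$. If $\sigma<1/2$, it follows from the case $\varphi=\un$, $\sigma=1/2$. Otherwise Lemma \ref{lem:keys} applies. Since $K\eps_n\ge\log n$, it shows that all the $B_t$ are below $(1+\delta)/\sigma$ with probability at least $1-n^{-3}$. The same is then true of $a$, so $\lambda_n\ge\sigma/(1+\delta)\ge\sigma-\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tv}]
The expectation in \eqref{eq:error} equals $\E[x_n(Pf_{\lambda_n})-\lambda_nx_n(f_{\lambda_n})]$. By Theorem \ref{th:main}, it is at most $C\eps_n+2n^{-2}$.
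\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Take $\eps$ as in Lemma \ref{lem:climb}. We hide the heights as follows. The states are the pairs $(j,i)$ with $0\le j\le H$ and $1\le i\le n^4$. At each transition, $j$ evolves as in Section \ref{sect:hard} and $i$ is drawn afresh, uniformly. This kernel is irreducible and satisfies \eqref{eq:H}. Start from $(0,1)$, and rename the states by a uniformly random bijection onto $\{1,\dots,(H+1)n^4\}$.

A value of $i$ is repeated during the run with probability at most $(n+1)^2n^{-4}$. Until this happens, each name seen by the sampler is uniform among the unused names, independently of the heights. The run can therefore be coupled, up to the first repetition, with that of a blind sampler which draws the names itself. By Lemma \ref{lem:climb}, there is a bijection for which $Z$ has height $H$ with probability at most $1/4$.

Fix this bijection. Projecting a measure on the heights cannot increase its residual, so Lemma \ref{lem:top} gives $\cR\ge\frac\eps4(1-\frac12)=\eps/8$.
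\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
Set $\beta=1/\lambda\in[1,2]$ and $\eta=1/(8\Gamma^2)$. Define
\[
g_f=\sum_{k\ge0}\beta^kP^k\big(f-\nu(f)\big),\qquad V=\sum_{k\ge0}(\beta-\eta)^kP^k\un .
\]
By \eqref{eq:G} we have $\|g_f\|\le2\Gamma\|f\|$ and $\|\beta^kP^k\|\le2\Gamma$, so that $\|V\|\le4\Gamma/\eta$. These functions satisfy
\[
g_f-\beta Pg_f=f-\nu(f),\qquad V-(\beta-\eta)PV=\un .
\]
Apply Lemma \ref{lem:balance} to $g_f$, $g_h$, $h$ and $V$, after normalization. Apply Lemma \ref{lem:keys} with $\varphi=h/\Gamma$, $\sigma=\lambda$ and $\delta=\eta/2$. If $n$ exceeds a suitable polynomial in $\Gamma$, then with probability at least $1-n^{-2}$ the four balance equations hold and all the $B_t$ are below $\beta+\eta$. We work on this event.

\emph{Step 1: a window with a small score lies close to $\beta$.} Take a non-empty window, with empirical measure $x=x^{a,b}$ and score $e=e(a,b)$. The balance equation for $g_f$ gives
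\begin{equation}\label{eq:forward}
|x(f)-\nu(f)|\le2\Gamma\|f\|\big(60e+|a-\beta|\big),
\end{equation}
and the same holds with $h$ in place of $f$. Suppose that $60e<\eta/(4\Gamma)$. If $a\le\beta-\eta$, then $x(V)-a\,x(PV)\ge1$, which contradicts the balance equation for $V$. Since also $a<\beta+\eta$, we have $|a-\beta|\le\eta$. Then \eqref{eq:forward} for $h$ yields $x(h)\ge1/2$. The balance equation for $h$ reads $|1-a\lambda|\,x(h)\le60\Gamma e$, so $|a-\beta|\le240\Gamma e$. For larger scores we simply use $|a-\beta|\le3$. In all cases,
\begin{equation}\label{eq:level}
|a-\beta|\le C_1\,e(a,b),\qquad\text{with } C_1=C\Gamma^3\ge1 .
\end{equation}

\emph{Step 2: some window has a small score.} Let $w=\lceil\sqrt{n\log n}\rceil/n$. Cut $[0,3)$ into consecutive intervals of length $w$, the last one being possibly shorter. Consider one whose left endpoint is at distance $D\ge2C_1w$ from $\beta$, and let $I$ be its window. By \eqref{eq:level}, either $I$ is empty or
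\[
\sqrt{\frac{\log n}{|I|}}+\frac K{|I|}\ge\frac{D}{2C_1}.
\]
In both cases,
\[
|I|\le\frac{16C_1^2\log n}{D^2}+\frac{4C_1K}{D}.
\]
Let $j=\lceil256C_1^2\rceil$. For each integer $i$, at most two intervals have $iw\le D<(i+1)w$. So the windows with $D\ge jw$ have total size at most
\[
\frac{64C_1^2n}{j}+CC_1\frac{K\log n}{w}\le\frac n4+CC_1\,n^{5/6}(\log n)^{7/6}.
\]
This is at most $n/2$ once $n$ exceeds a polynomial in $\Gamma$. The remaining intervals merge into a single one of length at most $(2j+1)w$, whose window has at least $n/2$ elements. Its score, and hence $e_n$, is at most $CC_1^2\sqrt{\log n/n}$.

It remains to apply \eqref{eq:forward} and \eqref{eq:level} to the selected window, noting that $|\lambda_n-\lambda|\le|a-\beta|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
We may assume that $n$ is large. If $P$ is irreducible, it is also aperiodic, so \eqref{eq:G} holds for some $\Gamma$ by the Perron--Frobenius theorem. Apply Theorem \ref{th:reg} to the $d$ indicator functions.

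In general, Theorem \ref{th:main} i) for these functions gives $r(x_n,\lambda_n)\le Cd\eps_n$. Let $\varphi_0$ be the right Perron vector of a communicating class with spectral radius $\lambda$, extended by zero. Then $P\varphi_0\ge\lambda\varphi_0$. For a suitable $k$, the function $\varphi=P^k\varphi_0$ satisfies the same inequality and is positive at $o$. Theorem \ref{th:main} ii) gives $\lambda_n\ge\lambda-C_P\eps_n$. If $\lambda_n>\lambda$, then
\[
1=x_n(\un)\le r(x_n,\lambda_n)\,\|(\lambda_nI-P)^{-1}\|\le C_P\eps_n(\lambda_n-\lambda)^{-d}.
\]
Hence $r(x_n,\lambda)\le C_P\eps_n^{1/d}$. The set $\mathcal Q$ is a non-empty polytope, and Hoffman's error bound for linear systems \cite{Hof52} gives $\operatorname{dist}(x,\mathcal Q)\le C_P\,r(x,\lambda)$ for every probability vector $x$.
\end{proof}

\section{Comparison with the reinforced and the particle algorithms}\label{sect:comp}

We now measure the two algorithms of \cite{BC15} by the criterion \eqref{eq:error}.

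The \emph{reinforced algorithm} has steps $\gamma_k\in(0,1)$. It follows the chain from $o$, and after an absorption it restarts from the current weighted occupation measure. At step $k+1$, this measure is replaced by its mixture with the Dirac mass at the new position, the latter having weight $\gamma_k$. We draw $Z$ from the measure obtained after $n$ steps, and we set $\tau_n=\sum_{k<n}\gamma_k$.

The \emph{Fleming--Viot algorithm} starts with $N$ particles at $o$. At each step, a uniformly chosen particle makes a transition. If it is absorbed, it takes the position of a uniformly chosen particle, possibly its own previous position. We let $Z$ be a uniformly chosen particle after $n$ steps.

In both cases $\Lambda$ may be any function of the run.

\begin{theo}[Worst case of the classical algorithms]\label{th:classical}
For every $n\geq 1$, each of the following bounds holds for some irreducible kernel on a finite space satisfying \eqref{eq:H}.
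\begin{enumerate}[i)]
\item For the reinforced algorithm, $\cR\ge1/(16\max(1,\tau_n))$.
\item For the Fleming--Viot algorithm with $N\ge n_0$ particles, $\cR\ge c/\log(\min(N,n+1))$.
\end{enumerate}
\end{theo}

\begin{proof}
Consider first the kernel
\[
P=\frac12\begin{pmatrix}1-\delta&\delta\\ \delta&1-\delta\end{pmatrix}
\]
on $\{1,2\}$, with $o=1$. Testing against $\un_{\{2\}}-\mu(2)$ gives $r(\mu,s)\ge\frac\delta2(1-2\mu(2))$. Absorption does not depend on the state, so the genealogy is independent of the changes of state. Suppose that the ancestral line of $Z$ contains on average at most $\tau\ge1$ successful transitions. With $\delta=1/(4\tau)$ we get $\p(Z=2)\le1/4$, and hence
\begin{equation}\label{eq:depth}
\cR\ge1/(16\tau).
\end{equation}

For i), let $d_k$ be this average for the position at step $k$, and $\bar d_k$ the average for a draw from the occupation measure at step $k$. Then $d_0=\bar d_0=0$ and
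\[
d_{k+1}=\tfrac12(d_k+1)+\tfrac12\bar d_k,\qquad \bar d_{k+1}=\bar d_k+\gamma_k(d_{k+1}-\bar d_k).
\]
By induction, $d_k-\bar d_k\le1$ and $d_{k+1}-\bar d_k\le1$. So $\bar d_n\le\tau_n$, and \eqref{eq:depth} proves i).

For ii), the average is $n/(2N)$. Put $D=2\lceil16N(1+\log N)\rceil$. If $n\le N$, then \eqref{eq:depth} gives $\cR\ge1/16$. If $N<n\le D$, it gives $\cR\ge c/\log N$. Assume from now on that $n>D$, and set
\[
m=\lceil100\log N\rceil,\qquad \ell=2m,\qquad M=\lceil4N\log(4^{\ell+1}N)\rceil,\qquad q=\frac1{4M}.
\]
The state space consists of $o$ and of a \emph{line} $\{1,\dots,\ell\}$. The non-zero entries of the kernel are
\[
P(o,o)=\tfrac12,\qquad P(o,1)=q,\qquad P(j,j+1)=1\ \ (j<\ell),\qquad P(\ell,o)=1 .
\]
We call a transition from $o$ to $1$ an \emph{arrival}.

\emph{Step 1: measures that charge the first half of the line.} Let $\alpha=\mu(\{1,\dots,m\})$ and $r=r(\mu,s)$. The coordinates of $\mu P-s\mu$ on the line are $q\mu(o)-s\mu(1)$ and $\mu(j-1)-s\mu(j)$. For $j\le m$, summing them with weights that are powers of $s$ gives
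\[
\mu(j)\le s^m\mu(j+m)+r\qquad\text{and}\qquad s^j\mu(j)\le q+r .
\]
Thus $\alpha\le s^m+mr$ and $s^m\alpha\le m(q+r)$, which imply $r\ge\alpha^2/\ell-q$. By Jensen's inequality, it is enough to prove that $\p(1\le Z\le m)\ge c$.

\emph{Step 2: the line is often empty.} Let $V$ be the sum of $4^{\ell-j}$ over the particles on the line, where $j$ is the position of the particle. In one step, motion along the line decreases $V$ on average by at least $3V/(4N)$, and absorptions increase it on average by at most $V/(2N)$. So the probability that the line is occupied at a given time, with no arrival during the previous $M$ steps, is at most $N4^\ell e^{-M/(4N)}\le1/4$. The probability of an arrival during these steps is at most $qM=1/4$. Hence the line is empty at step $n-D$ with probability at least $1/2$. We condition on this event.

\emph{Step 3: an arrival takes over.} Let $V'$ be the sum of $2^j$ over the particles on the line. Its mean increase in one step is at most $3V'/(2N)+2q$. During the last $D$ steps we therefore have $\E[V']\le2De^{3D/(2N)}\le N^{52}$. So the probability that a particle goes beyond $m$ during these steps is at most $DN^{52}2^{-m}\le1/N$.

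Outside this event, the system coincides with the one in which the line is infinite. In that system, an arrival occurs within $D/2$ steps with probability $1-(1-q)^{D/2}\ge c$. The number $i$ of particles on the line never decreases. While $1\le i\le N/2$, it increases at each step with probability at least $i/(8N)$. After the first arrival, it thus reaches $N/2$ in mean time at most $8N(1+\log N)\le D/4$, and so within $D/2$ steps with probability at least $1/2$. Altogether, with probability at least $c/2-1/N$, half of the particles lie in $\{1,\dots,m\}$ at step $n$. This concludes the proof for $N$ large.
\end{proof}

\begin{Rq}[Exponential versus polynomial cost]
To guarantee an error $\eps$ on all chains, the Fleming--Viot algorithm needs $e^{c/\eps}$ steps. So does the reinforced algorithm with the uniform weights of \cite{AFP88}, or with steps $\gamma_k\sim A/k$ for a fixed $A$, where $c$ then depends on $A$. The invasion algorithm needs $O(\eps^{-3}\log(1/\eps))$ steps. For steps that decrease more slowly than $1/k$, Theorem \ref{th:classical} gives only a weaker bound.
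\end{Rq}

\begin{Rq}[What remains open]
Corollary \ref{cor:tv} and Theorem \ref{th:lower} differ by a factor $(\log n)^2$. Also, on an infinite space with several QSDs, Theorem \ref{th:main} bounds $\lambda_n$ only from below, and we do not claim that the algorithm selects the minimal one.
\end{Rq}

\end{document}
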